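\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\wt}{\operatorname{wt}}

\title{Zero-one Schubert polynomials via cycles in a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fink, M\'esz\'aros and St.~Dizier that characterizes zero-one Schubert polynomials by twelve avoided patterns. To any diagram we attach a graph on its rows, with edges labeled by columns. We show that the character of the diagram is zero-one exactly when no cycle carries two labels. For a permutation the labeled edges are the occurrences of $132$, and the twelve patterns are read off from the cycles of length three and four. We also give a brief proof of the same authors' inequality between the Schubert polynomials of a permutation and of its patterns.
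\end{abstract}

\maketitle

\section{Introduction}

The Schubert polynomials $\Sch_w$ of Lascoux and Sch\"utzenberger \cite{LS} are representatives, with nonnegative integer coefficients, of the Schubert classes of the flag variety. The exponent vectors occurring in $\Sch_w$ are precisely the lattice points of its Newton polytope \cite{FMS18}. The polytope therefore determines $\Sch_w$ whenever $\Sch_w$ is \emph{zero-one}, meaning that no coefficient exceeds $1$. Fink, M\'esz\'aros and St.~Dizier found the permutations for which this happens.

\begin{theorem}[{\cite[Theorem 1.1]{FMS}}]\label{thm:main}
A permutation $w$ has a zero-one Schubert polynomial exactly when it contains none of the patterns
\[
12543,\ 13254,\ 13524,\ 13542,\ 21543,\ 125364,\ 125634,\ 215364,\ 215634,\ 315264,\ 315624,\ 315642.
\]
\end{theorem}

In \cite{FMS}, sufficiency is proved by following root operators on tableaux through Magyar's orthodontia \cite{Magyar}, passing to three configurations in the Rothe diagram, and searching exhaustively through $S_n$ for $n\le 6$. Necessity comes from Theorem~\ref{thm:pattern} below and the computation of twelve Schubert polynomials. A second proof is due to Guo, Lin and Peng \cite{GLP}. They established a criterion for arbitrary diagrams, conjectured in \cite{MST} in terms of six forbidden configurations, by sorting the columns into regions and types and treating the resulting cases.

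We derive Theorem~\ref{thm:main} from a different criterion. For a diagram $D$, let $G(D)$ be the graph in which rows $i<k$ are joined by an edge \emph{with label $c$} if column $c$ has a box in row $k$ but not in row $i$. An edge may have several labels. Let $\chi_D$ be the character of $D$, recalled in Section~\ref{sec:module}; it equals $\Sch_w$ when $D$ is the Rothe diagram of $w$.

\begin{theorem}\label{thm:cycle}
For any diagram $D$, the character $\chi_D$ is zero-one if and only if no cycle of $G(D)$ carries two different labels.
\end{theorem}

Neither direction requires a classification of diagrams or of columns. The only outside results that we use to reach Theorem~\ref{thm:main} are the character theorem of Kra\'skiewicz and Pragacz, on which both earlier proofs also rely, and the spanning half of the Poincar\'e--Birkhoff--Witt theorem. The other main result of \cite{FMS} is no longer needed, but it follows quickly in the same setting.

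\begin{theorem}[{\cite[Theorem 1.2]{FMS}}]\label{thm:pattern}
Let $\sigma\in S_{n-1}$ be the pattern that remains when the entry $w_k$ is deleted from $w\in S_n$. Let $M$ be the product of the variables $x_i$ over all boxes $(i,c)$ of the Rothe diagram $D(w)$ with $i=k$ or $c=w_k$. Then
\[
\Sch_w(x_1,\dots,x_n)-M\cdot\Sch_\sigma(x_1,\dots,x_{k-1},x_{k+1},\dots,x_n)
\]
has nonnegative coefficients.
\end{theorem}

Several ingredients come from earlier work. Our label sets are the sets that Watanabe \cite[Section 4]{Watanabe} uses to describe the annihilator of the generator of a Kra\'skiewicz--Pragacz module, although we do not need his description. Linear independence of roots is used to separate weights in \cite[Proposition 3.1]{FMS}, and cycles in a graph of roots play a similar part in the study of torus actions on Schubert and Kazhdan--Lusztig varieties \cite{DEP}. Lemma~\ref{lem:short} includes a proof of the classical fact that the complement of a comparability graph has no induced cycle of length greater than four \cite{Gallai}. As far as we know, Theorem~\ref{thm:cycle} and its proof are new.

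\subsection*{Outline of this paper}
Section~\ref{sec:module} recalls the module whose character is $\Sch_w$. We prove Theorem~\ref{thm:cycle} in Section~\ref{sec:cycles} and deduce Theorem~\ref{thm:main} in Section~\ref{sec:patterns}. Section~\ref{sec:inequality}, which depends only on Section~\ref{sec:module}, proves Theorem~\ref{thm:pattern} and its extension to all diagrams.

\section{Kra\'skiewicz--Pragacz modules for Schubert polynomials}\label{sec:module}

This section fixes notation and states the two results that we quote. Schubert polynomials are determined by $\Sch_{n\,\cdots\,2\,1}=x_1^{n-1}x_2^{n-2}\cdots x_{n-1}$ together with the rule $\Sch_{ws_i}=(\Sch_w-s_i\Sch_w)/(x_i-x_{i+1})$ for $w_i>w_{i+1}$, where $s_i$ exchanges $i$ and $i+1$. We use them only through Theorem~\ref{thm:KP}.

A \emph{diagram} is a list $D=(D_1,\dots,D_n)$ of subsets of $[n]$, its \emph{columns}. We say that $D$ has the \emph{box} $(i,c)$, in row $i$ and column $c$, if $i\in D_c$. The \emph{Rothe diagram} $D(w)$ of $w\in S_n$ has the boxes $(i,w_l)$ with $i<l$ and $w_i>w_l$.

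Let $u_1,\dots,u_n$ be the standard basis of $\mathbb{C}^n$, and let $\epsilon_1,\dots,\epsilon_n$ be that of $\mathbb{Z}^n$. The exterior algebra $\Lambda$ of $\mathbb{C}^n$ has the basis $u_A=u_{a_1}\wedge\dots\wedge u_{a_r}$, indexed by the subsets $A=\{a_1<\dots<a_r\}$ of $[n]$. Give $u_A$ the \emph{weight} $\wt(A)=\sum_{i\in A}\epsilon_i$. Each weight space of $\Lambda$ then has dimension at most one. The space $\Lambda^{\otimes n}$ has the basis
\[
u_D=u_{D_1}\otimes\dots\otimes u_{D_n}
\]
indexed by diagrams, and we give $u_D$ the weight $\sum_c\wt(D_c)$.

A \emph{root} is a pair $\alpha=(i,k)$ with $1\le i<k\le n$, which we identify with the vector $\epsilon_i-\epsilon_k$. The matrix units $e_\alpha=e_{ik}$ form a basis of the Lie algebra of strictly upper-triangular matrices. Its enveloping algebra $U$ acts on $\Lambda$, each $e_{ik}$ acting as a derivation, so that
\begin{equation}\label{eq:action}
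e_{ik}\,u_A=
\begin{cases}
\pm\, u_{(A\setminus\{k\})\cup\{i\}} & \text{if $k\in A$ and $i\notin A$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
On $\Lambda^{\otimes n}$, the operator $e_\alpha$ acts by the Leibniz rule, that is, as the sum of its actions on the $n$ factors. It adds $\alpha$ to weights.

\begin{definition}
The \emph{Kra\'skiewicz--Pragacz module} of a diagram $D$ is $\cS_D=Uu_D\subseteq\Lambda^{\otimes n}$. Writing $(\cS_D)_\mu$ for its subspace of weight $\mu$, its \emph{character} is
\[
\chi_D=\sum_{\mu}\dim(\cS_D)_\mu\; x_1^{\mu_1}\cdots x_n^{\mu_n}.
\]
\end{definition}

\begin{theorem}[{\cite[Remark 1.6 and Theorem 4.1]{KP}}]\label{thm:KP}
For every $w\in S_n$ we have $\chi_{D(w)}=\Sch_w$.
\end{theorem}

This is the formulation of \cite[Section 3]{Watanabe}. Diagonal matrices are also allowed to act there, which yields the same space because they only rescale $u_D$. The products of minors that span the flagged Weyl module of \cite{FMS,GLP} are the coordinates of $Yu_D$ for a generic upper-triangular matrix $Y$. That module is therefore dual to $\cS_D$, and our $\chi_D$ is the dual character studied in those papers.

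\begin{theorem}[Poincar\'e--Birkhoff--Witt, see {\cite[\S17.3]{Humphreys}}]\label{thm:PBW}
If $\alpha_1,\dots,\alpha_N$ lists the roots in any order, then the monomials $e_{\alpha_1}^{r_1}\cdots e_{\alpha_N}^{r_N}$ with $r_1,\dots,r_N\ge0$ span $U$.
\end{theorem}

\section{Zero-one characters of diagrams}\label{sec:cycles}

Here we prove Theorem~\ref{thm:cycle}. Its two directions are Propositions~\ref{prop:sufficient} and~\ref{prop:necessary}.

\begin{definition}
Fix a diagram $D$. The \emph{labels} of a root $(i,k)$ are the elements of
\[
L(i,k)=\{c\in[n]\mid k\in D_c,\ i\notin D_c\}.
\]
The simple graph $G(D)$ has vertex set $[n]$, and its edges are the roots with at least one label. A cycle $Z$ of $G(D)$, viewed as a set of edges, is \emph{mixed} if $\bigcup_{\alpha\in Z}L(\alpha)$ has at least two elements.
\end{definition}

By \eqref{eq:action}, $c$ is a label of $\alpha$ exactly when $e_\alpha u_{D_c}\neq0$. In particular, $e_\alpha u_D=0$ if $\alpha$ is not an edge.

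\begin{example}
For $w=31542$, the graph $G(D(w))$ is a path, with $L(1,3)=\{4\}$, $L(2,3)=\{2,4\}$ and $L(2,4)=\{2\}$. For $w=457812693$, it has two disjoint $4$-cycles and no other edges. One joins $\{1,2\}$ to $\{3,4\}$ with label $6$, and the other joins $\{5,6\}$ to $\{7,8\}$ with label $3$. Neither graph has a mixed cycle.
\end{example}

Walk once around a cycle $Z$. Let $Z^+$ be the set of edges traversed from the smaller endpoint to the larger, and let $Z^-$ be the set of remaining edges. Both sets are nonempty, and
\begin{equation}\label{eq:cycle}
\sum_{\alpha\in Z^+}\alpha=\sum_{\beta\in Z^-}\beta .
\end{equation}
We need the standard description of the cycle space of a graph.

\begin{lemma}\label{lem:relations}
Every linear relation among the edges of $G(D)$ is a linear combination of the relations \eqref{eq:cycle}. A set of edges containing no cycle is linearly independent.
\end{lemma}

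\begin{proof}
The edges occurring in a nonzero relation form a graph with no vertex of degree one, so they include a cycle. Subtracting a suitable multiple of the relation of that cycle leaves a relation involving fewer edges.
\end{proof}

If $G(D)$ is a forest, then distinct ordered monomials in its edges have distinct weights, and Theorem~\ref{thm:PBW} shows at once that $\chi_D$ is zero-one. To allow cycles, we check that the operator of an edge acts only on the columns that label it.

\begin{lemma}\label{lem:local}
Suppose that $G(D)$ has no mixed cycle. If $\alpha$ is an edge and $d\notin L(\alpha)$, then $e_\alpha$ annihilates $Uu_{D_d}$.
\end{lemma}

\begin{proof}
If $d$ labels no edge, then every $e_\beta$ annihilates $u_{D_d}$ and the claim is clear. Otherwise $a=\min([n]\setminus D_d)$ is less than $b=\max D_d$. The edges with label $d$ form a connected graph on $\{a,\dots,b\}$: the elements of $D_d$ in this interval, including $b$, are joined to $a$, and the others are joined to $b$. If both endpoints of $\alpha=(i,k)$ were in the interval, then $\alpha$ and a path of edges with label $d$ would form a mixed cycle. Hence $i<a$ or $k>b$.

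It follows from \eqref{eq:action} that $e_\alpha u_A=0$ whenever $[a-1]\subseteq A\subseteq[b]$. The span of these $u_A$ contains $u_{D_d}$, and by \eqref{eq:action} it is stable under $U$.
\end{proof}

\begin{proposition}\label{prop:sufficient}
If $G(D)$ has no mixed cycle, then $\chi_D$ is zero-one.
\end{proposition}

\begin{proof}
Let $E_0$ be the set of edges lying on no cycle. Each remaining edge has exactly one label; for $c\in[n]$, let $E_c$ consist of those with label $c$. Every cycle is contained in one of $E_1,\dots,E_n$.

Apply Theorem~\ref{thm:PBW}, listing $E_0$ first, then $E_1,\dots,E_n$, and last the roots that are not edges. The operators of these last roots annihilate $u_D$. So $\cS_D$ is spanned by the vectors $m_0m_1\cdots m_nu_D$, where $m_c$ is an ordered monomial in the $e_\alpha$ with $\alpha\in E_c$. By Lemma~\ref{lem:local} and the Leibniz rule,
\begin{equation}\label{eq:span}
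m_0m_1\cdots m_nu_D=m_0\bigl(m_1u_{D_1}\otimes\dots\otimes m_nu_{D_n}\bigr).
\end{equation}

Suppose that $m_0\cdots m_nu_D$ and $m'_0\cdots m'_nu_D$ are nonzero and have the same weight. The difference of their exponent vectors is a linear relation among the edges. By Lemma~\ref{lem:relations}, this relation vanishes on $E_0$, and its restriction to each of $E_1,\dots,E_n$ is again a relation. Thus $m_0=m_0'$, and for each $c\in[n]$ the vectors $m_cu_{D_c}$ and $m'_cu_{D_c}$ lie in the same weight space of $\Lambda$. That space is a line, so \eqref{eq:span} shows that the two spanning vectors are proportional. Hence every weight space of $\cS_D$ has dimension at most one.
\end{proof}

For the converse, the two sides of \eqref{eq:cycle} supply two vectors of equal weight.

\begin{proposition}\label{prop:necessary}
If $\chi_D$ is zero-one, then $G(D)$ has no mixed cycle.
\end{proposition}

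\begin{proof}
Let $Z$ be a cycle. It has at least three edges, so after reversing the walk if necessary we may assume $|Z^+|\ge2$. Fix an order on $Z$, to be used in all products, and set
\[
v^+=\Bigl(\prod_{\alpha\in Z^+}e_\alpha\Bigr)u_D,\qquad v^-=\Bigl(\prod_{\beta\in Z^-}e_\beta\Bigr)u_D .
\]
The Leibniz rule gives
\[
v^+=\sum_{f\colon Z^+\to[n]}t_f,\qquad\text{where}\quad t_f=\bigotimes_{c=1}^n\Bigl(\prod_{f(\alpha)=c}e_\alpha\Bigr)u_{D_c}.
\]
A nonzero term $t_f$ equals $\pm u_C$ for a diagram $C$ with $\wt(C_c)-\wt(D_c)=\sum_{f(\alpha)=c}\alpha$ for all $c$. Since $Z^+$ is linearly independent, $C$ determines $f$. So there is no cancellation in the sum.

Call $f$ a \emph{labeling} if $f(\alpha)\in L(\alpha)$ for all $\alpha$. Two edges of $Z^+$ that share a vertex have the form $(i,j)$ and $(j,k)$. They have no common label $c$, as this would require both $j\in D_c$ and $j\notin D_c$. Hence, for a labeling $f$, the edges in $f^{-1}(c)$ have label $c$ and pairwise disjoint endpoints, and $t_f\ne0$ by \eqref{eq:action}.

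All of this applies equally to $v^-=\sum_{g\colon Z^-\to[n]}t_g$. Labelings exist, so $v^+$ and $v^-$ are nonzero elements of $\cS_D$. They have the same weight by \eqref{eq:cycle}, and are therefore proportional.

Let $f$ be any labeling of $Z^+$. Then $t_f=\pm t_g$ for some $g\colon Z^-\to[n]$, whence
\[
\sum_{f(\alpha)=c}\alpha=\sum_{g(\beta)=c}\beta\qquad\text{for every }c\in[n].
\]
Proper subsets of $Z$ are linearly independent, so each set $f^{-1}(c)\cup g^{-1}(c)$ is empty or equal to $Z$. In other words, $f$ and $g$ are constant with the same value. Since every labeling of $Z^+$ is constant and $|Z^+|\ge2$, only one label $c_0$ occurs on $Z^+$.

By the same argument, any labeling of $Z^-$ is constant, say with value $d$, and the constant function $f=d$ on $Z^+$ has $t_f\neq0$. The rightmost operator in $t_f$ does not annihilate $u_{D_d}$, so $d$ labels an edge of $Z^+$. Thus $d=c_0$, and $Z$ is not mixed.
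\end{proof}

\begin{example}
For $w=13254$ we have $u_{D(w)}=u_2\otimes u_4$, omitting empty columns, and rows $1,2,4$ form a mixed triangle. The vectors
\[
v^+=e_{12}e_{24}(u_2\otimes u_4)=u_1\otimes u_2+u_2\otimes u_1,\qquad v^-=e_{14}(u_2\otimes u_4)=u_2\otimes u_1
\]
account for the term $2x_1x_2$ of $\Sch_w=(x_1+x_2)(x_1+x_2+x_3+x_4)$.
\end{example}

\section{Pattern conditions for mixed cycles}\label{sec:patterns}

We now determine when the graph of a Rothe diagram has a mixed cycle. The first step is valid for every diagram.

\begin{lemma}\label{lem:short}
A shortest mixed cycle of $G(D)$ has no chord and has length $3$ or $4$.
\end{lemma}

\begin{proof}
Let $Z$ be a shortest mixed cycle. A chord would split $Z$ into two shorter cycles through the chord. Neither is mixed, so the unique label of the chord would be the only label on $Z$, a contradiction.

Now suppose that $Z$ has length at least $4$. For $i<j<k$ we have
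\begin{equation}\label{eq:between}
L(i,k)\subseteq L(i,j)\cup L(j,k),
\end{equation}
since a label $c$ of $(i,k)$ labels $(i,j)$ if $j\in D_c$ and labels $(j,k)$ otherwise. Given a vertex $j$ of $Z$, deleting $j$ and its two neighbors from $Z$ leaves a nonempty path, no vertex of which is adjacent to $j$. By \eqref{eq:between}, no edge of this path joins a vertex smaller than $j$ to one larger than $j$. So its vertices are either all larger than $j$, in which case we call $j$ \emph{low}, or all smaller, in which case we call $j$ \emph{high}. Of two nonadjacent vertices of $Z$, the smaller is low and the larger is high. Thus the low vertices are pairwise adjacent, and so are the high ones. Since $Z$ is chordless and is not a triangle, it has at most two vertices of each kind.
\end{proof}

Write $G(w)=G(D(w))$. By the definition of the Rothe diagram, its labels are
\[
L(i,k)=\{w_l\mid l>k,\ w_i<w_l<w_k\}.
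\]
For the rest of this section we refer to the vertex $i$ by the entry $w_i$, and ``left'' and ``right'' refer to the one-line notation of $w$. Vertices and labels are then both entries of $w$, and the rule becomes:
\begin{center}
\emph{if $p$ is left of $q$, then $pq$ is an edge with label $c$ exactly when $c$ is right of $q$ and $p<c<q$.}
\end{center}
Recall that $w$ \emph{contains} the pattern $\sigma$ if some subsequence of $w$ is ordered like $\sigma$. The rule involves only relative order, so in that case a mixed cycle of $G(\sigma)$ yields a mixed cycle of $G(w)$.

\begin{theorem}\label{thm:twelve}
The graph $G(w)$ has a mixed cycle if and only if $w$ contains one of the twelve patterns of Theorem~\ref{thm:main}.
\end{theorem}

\begin{proof}
The following table exhibits a mixed cycle for each pattern, which proves one direction.
\[
\begin{array}{l|c|c|c}
\text{patterns}&\text{cycle}&\text{a label of every edge}&\text{another label of the first edge}\\ \hline
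13254,\ 13524,\ 13542&1,3,5&4&2\\
12543,\ 21543&1,5,2,4&3&4\\
125364,\ 125634,\ 215364,\ 215634&1,5,2,6&4&3\\
315264,\ 315624,\ 315642&1,5,3,6&4&2
\end{array}
\]

Conversely, let $Z$ be a shortest mixed cycle of $G(w)$. Suppose first that some vertex $q$ of $Z$ has a neighbor $p$ to its left and a neighbor $r$ to its right. Choose labels $c$ of $pq$ and $d$ of $qr$. Then $p<c<q<d<r$, the entries $p,q,r,d$ occur in this order, and $c$ is right of $q$. The three possible places for $c$ give $13254$, $13524$ and $13542$.

Otherwise $Z$ alternates between vertices left of both their neighbors and vertices right of both. By Lemma~\ref{lem:short} it is a chordless $4$-cycle $p,q,p',q'$, in which each of $p,p'$ is left of, and smaller than, each of $q,q'$. Choose the names so that $p<p'$ and $q$ is left of $q'$. We may assume that
\begin{equation}\label{eq:increasing}
\text{the entries right of $q$ with values between $p'$ and $q$ occur in increasing order,}\tag{$*$}
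\end{equation}
because a decreasing pair of them would form $12543$ or $21543$ together with $p$, $p'$ and $q$.

Let $d$ be the largest label of $p'q'$, so that $d$ is right of $q'$ and $p'<d<q'$. Then $q<q'$, or else the pair $q',d$ would violate \eqref{eq:increasing}. Since $qq'$ is not an edge, no entry right of $q'$ has a value between $q$ and $q'$. It follows that every label on $Z$ is right of $q$ and has a value between $p$ and $q$.

As $Z$ is mixed, it carries a label $c\ne d$. If $c>d$, then \eqref{eq:increasing} would put $c$ right of $d$, making it a label of $p'q'$ larger than $d$. Hence
\[
p<c<d<q<q'\qquad\text{and}\qquad p<p'<d .
\]
Among these six entries, $p$ and $p'$ come first, and they are followed by $q,q',d$ in this order, with $c$ somewhere right of $q$. There are two cases.
\begin{itemize}
\item If $c>p'$, then $c$ is left of $d$ by \eqref{eq:increasing}. The six entries form $125364$, $125634$, $215364$ or $215634$.
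\item If $c<p'$, then $p'$ is left of $p$, since otherwise $pp'$ would be a chord with label $c$. The six entries form $315264$, $315624$ or $315642$.\qedhere
\end{itemize}
\end{proof}

Collecting these results gives the following statement, which contains Theorem~\ref{thm:main}.

\begin{theorem}
For $w\in S_n$, each of the following conditions implies the others.
\begin{itemize}
\item[(i)] $\Sch_w$ is zero-one.
\item[(ii)] $G(w)$ has no mixed cycle.
\item[(iii)] $G(w)$ has no mixed cycle of length $3$ or $4$.
\item[(iv)] $w$ contains none of the twelve patterns of Theorem~\ref{thm:main}.
\end{itemize}
\end{theorem}

\begin{proof}
Conditions (i) and (ii) are equivalent by Theorem~\ref{thm:KP} and Propositions~\ref{prop:sufficient} and~\ref{prop:necessary}. Condition (ii) is equivalent to (iii) by Lemma~\ref{lem:short}, and to (iv) by Theorem~\ref{thm:twelve}.
\end{proof}

\section{A coefficient-wise inequality for deleting a row and a column}\label{sec:inequality}

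We finish with Theorem~\ref{thm:pattern}, which we first prove in the version for arbitrary diagrams.

\begin{theorem}[cf.\ {\cite[Theorem 5.8]{FMS}}]\label{thm:delete}
Let $D$ be a diagram and let $k,l\in[n]$. Let $\widehat D$ consist of the boxes of $D$ lying neither in row $k$ nor in column $l$, and put $M=\prod_{(i,c)\in D\setminus\widehat D}x_i$. Then
\[
\chi_D-M\cdot\bigl(\chi_{\widehat D}|_{x_k=0}\bigr)
\]
has nonnegative coefficients.
\end{theorem}

\begin{proof}
Let $U'\subseteq U$ be the subalgebra generated by the $e_{ij}$ with $i,j\neq k$. Apply Theorem~\ref{thm:PBW} with these operators first, then the $e_{kj}$, and last the $e_{ik}$. The $e_{ik}$ annihilate $u_{\widehat D}$, and each factor $e_{kj}$ raises the $k$th coordinate of the weight by one. Hence the weight spaces $(\cS_{\widehat D})_\mu$ with $\mu_k=0$ add up to $U'u_{\widehat D}$. That is,
\begin{equation}\label{eq:restrict}
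U'u_{\widehat D}\text{ has character }\chi_{\widehat D}|_{x_k=0}.
\end{equation}

For each $c\in[n]$, define a linear map $\varphi_c\colon Uu_{D_c}\to\Lambda$ as follows.
\begin{itemize}
\item If $c=l$, let $\varphi_c(v)$ be $u_\emptyset$ times the coefficient of $u_{D_l}$ in $v$.
\item If $c\ne l$ and $k\in D_c$, let $\varphi_c$ be the restriction of the contraction given by $u_k\wedge u_A\mapsto u_A$ and $u_A\mapsto0$ for all $A\subseteq[n]\setminus\{k\}$.
\item If $c\neq l$ and $k\notin D_c$, let $\varphi_c$ be the inclusion.
\end{itemize}
Each $\varphi_c$ commutes with the generators $e_{ij}$ of $U'$. This is immediate in the last two cases. In the first case both composites vanish, because $e_{ij}u_\emptyset=0$ and a nonempty sum of roots is never zero.

Also $\varphi_c(u_{D_c})=\pm u_{\widehat D_c}$. Therefore $\varphi=\varphi_1\otimes\dots\otimes\varphi_n$ satisfies $\varphi(mu_D)=\pm mu_{\widehat D}$ for every monomial $m$ in the generators of $U'$. If $\nu$ is the exponent vector of $M$, it follows that $\varphi$ maps $(U'u_D)_{\mu+\nu}\subseteq(\cS_D)_{\mu+\nu}$ onto $(U'u_{\widehat D})_\mu$ for every $\mu$. Comparing dimensions and using \eqref{eq:restrict} proves the theorem.
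\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pattern}]
Take $D=D(w)$ and $l=w_k$. Then $\widehat D$ is $D(\sigma)$ with an empty row $k$ and an empty column $w_k$ inserted. So $U'u_{\widehat D}$ is the module $\cS_{D(\sigma)}$ with its rows indexed by $[n]\setminus\{k\}$. By \eqref{eq:restrict} and Theorem~\ref{thm:KP},
\[
\chi_{\widehat D}|_{x_k=0}=\Sch_\sigma(x_1,\dots,x_{k-1},x_{k+1},\dots,x_n),
\]
and Theorem~\ref{thm:delete} gives the result.
\end{proof}

\end{document}
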